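\documentclass{llncs}
\usepackage{amssymb,amsmath}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Cl}{\mathit{Cl}}
\newcommand{\Clo}{\textsc{Closure}}
\newcommand{\EnumClo}{\textsc{EnumClosure}}
\newcommand{\Ptime}{\mathsf{P}}
\newcommand{\DelayP}{\mathsf{DelayP}}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\clone}[1]{\langle #1\rangle}

\title{Enumeration of boolean closures without Post's lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Mary and Strozecki proved that, for any fixed finite set of boolean operations, membership in the closure of a set of vectors can be decided in polynomial time, and that this closure can be listed with polynomial delay. Their proof goes through Post's lattice clone by clone and calls on the Baker-Pixley theorem. We give a short proof which needs neither. Unless the operations are affine, negating some coordinates of the input makes the conjunction available. We then look at a minimal set of coordinates on which a vector fails to be generated, and ask whether the vector has no zero, one zero or several zeros there.
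\end{abstract}

\section{Introduction}

An enumeration algorithm has \emph{polynomial delay} when the wait for each new solution is polynomial in the size of the input, however many solutions there are. Saturation, which applies some operations to the known elements until nothing new appears, gives no such guarantee, since each step works on everything found so far. Mary and Strozecki~\cite{MS15,MS19} showed that one can always do better when the elements are boolean vectors and the operations act coordinate by coordinate. The heart of their theorem is a polynomial time algorithm deciding whether a vector belongs to the closure. In universal algebra, this question is the \emph{subpower membership problem} for two-element algebras.

Their proof starts from Post's classification of all boolean clones~\cite{Post}. Reductions bring the list down to eleven clones and two infinite families. These are handled by separate arguments, with the Baker-Pixley theorem~\cite{BP} taking care of the families. The journal version~\cite{MS19} keeps this plan. The descriptions of closed relations by clauses due to Creignou, Kolaitis and Zanuttini~\cite{CKZ} offer another route, but they too are established along Post's lattice. Post's results have received shorter proofs, see~\cite{Marchenkov} and recently~\cite{DZ}, yet these would replace only the first step of the argument. We know of no earlier proof which avoids the classification.

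In this article we prove the whole theorem from the definitions, with Gaussian elimination as the only outside tool. Two observations remove the case analysis. First, self-dual operations commute with translations, so we may move an input vector to the origin and gain a constant. After that, every set of operations which is not affine generates the conjunction or its dual. Second, once the conjunction is available, one criterion describes the closure for all sets of operations, except those made of conjunctions and constants. It covers both infinite families and their limits, and we never need to know which clone we are in.

Several ingredients are borrowed. The use of backtracking, of duality, and the algorithms for sums and for conjunctions come from~\cite{MS15}, where the second condition of our criterion also appears for two particular clones. The substitutions in Lemmas~\ref{lem:and} and~\ref{lem:or} are classical: they belong to the usual proofs of Post's completeness criterion and of the list of clones with constants (see the appendix of~\cite{AGS}). Our minimal counterexample is an \emph{essential tuple} in the sense of Zhuk~\cite{Zhuk}, a notion close to the critical relations of Kearnes and Szendrei~\cite{KS}. The matrix with a zero diagonal which ends the proof of Theorem~\ref{thm:local} can be found in Je\v{r}\'abek~\cite[Sec.~3.1]{Jerabek}. Our contribution is the way these ideas are combined so as to bypass the lattice.

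\subsection{Our results}

Sec.~\ref{sec:preliminary} sets up the problems and recalls why a membership test is enough for enumeration. In Sec.~\ref{sec:boolean}, we state the theorem and reduce it to three situations:
\begin{enumerate}
\item all operations are affine, in subsection~\ref{sec:affine};
\item the conjunction is generated, and all operations are conjunctions or constants, in subsection~\ref{sec:conj};
\item the conjunction is generated, and some operation is of another form, in subsection~\ref{sec:other}.
\end{enumerate}

\section{Preliminary}\label{sec:preliminary}

\subsection{Basic notations}

We write $[n]$ for $\{1,\dots,n\}$ and $+$ for the addition modulo $2$. Vectors of $\{0,1\}^n$ are compared coordinatewise. For $I\subseteq[n]$, the restriction of a vector $v$ to the coordinates in $I$ is $v_I$, and $\cS_I=\{s_I\mid s\in\cS\}$. The symbols $\zero$ and $\one$ stand for the two constant vectors, and also for the two constant operations, which we regard as unary. All operations have arity at least one; a nullary operation would simply add a constant vector to the input.

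The \emph{dual} of an operation $f$ is $\neg f(\neg x_1,\dots,\neg x_r)$. We say that $f$ is
\begin{itemize}
\item \emph{self-dual} if it is equal to its dual;
\item \emph{affine} if it is a constant plus a sum of variables;
\item \emph{conjunctive} if it is a constant or a conjunction of some of its variables;
\item \emph{bounded} if there is an index $j$ such that $f(x_1,\dots,x_r)\leq x_j$ for all $x_1,\dots,x_r$.
\end{itemize}

\subsection{Closure of a set of vectors}

Operations are applied to vectors coordinate by coordinate. Given a set of operations $\cF$ and $\cS\subseteq\{0,1\}^n$, the \emph{closure} $\Cl_\cF(\cS)$ is the least superset of $\cS$ closed under $\cF$. We put $m=|\cS|$ and assume $m\geq1$, since the empty set is its own closure. The \emph{clone} $\clone{\cF}$ consists of all compositions of operations of $\cF$ and projections. A set closed under $\cF$ is closed under $\clone{\cF}$, and a set which contains the vector $\zero$ or $\one$ is closed under the corresponding constant operation. Since operations commute with restriction,
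\begin{equation}\label{eq:proj}
\Cl_\cF(\cS)_I=\Cl_\cF(\cS_I).
\end{equation}

For a fixed $\cF$, the problem $\Clo_\cF$ is to decide from $\cS$ and $v$ whether $v\in\Cl_\cF(\cS)$, and $\EnumClo_\cF$ is to list $\Cl_\cF(\cS)$ without repetition. The class of enumeration problems with polynomial delay is $\DelayP$, and time is measured on a RAM. The two problems are linked by the classical backtrack search~\cite{RT}, as in~\cite{MS15}.

\begin{proposition}\label{prop:enum}
If $\Clo_\cF$ can be decided in time $O(mn^d)$, then $\EnumClo_\cF$ can be solved with delay $O(mn^{d+1})$ and polynomial space.
\end{proposition}
\begin{proof}
The prefixes of the vectors of $\Cl_\cF(\cS)$ form a binary tree whose leaves are these vectors. By~\eqref{eq:proj}, a word of length $l\geq 1$ is a node if and only if it belongs to $\Cl_\cF(\cS_{[l]})$, so two membership tests give the children of a node. All leaves are at depth $n$, hence a depth first traversal makes $O(n)$ tests before it reaches the next leaf or stops.
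\qed\end{proof}

\section{The Boolean Domain}\label{sec:boolean}

From now on, $\cF$ is a fixed finite set of boolean operations of arity at most $k$, and $d=\max(2,k-1)$. Here is the theorem of~\cite{MS15}, with explicit bounds.

\begin{theorem}\label{thm:main}
$\Clo_\cF$ can be decided in time $O(mn^d)$, and $\EnumClo_\cF$ can be solved with delay $O(mn^{d+1})$ and polynomial space. In particular, $\Clo_\cF\in\Ptime$ and $\EnumClo_\cF\in\DelayP$.
\end{theorem}

We begin by showing that, outside the affine case, the conjunction may be assumed to be available.

\begin{lemma}\label{lem:and}
If $\cF$ contains an operation $f$ which is not affine and an operation $g$ which is not self-dual, then $\clone{\cF}$ contains $\wedge$ or $\vee$.
\end{lemma}
\begin{proof}
We first look for a binary operation in $\clone{\cF}$ which is not affine, that is, whose four values sum to $1$. Choose $a$ with $g(a)=g(\neg a)$. In $g$, substitute $x$ for the variables where $a$ is $1$ and $y$ for the others. The result $p(x,y)$ satisfies $p(1,0)=p(0,1)$. If $p(0,0)\neq p(1,1)$, then $p$ is not affine.

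Otherwise $p(x,x)$ is a constant, and we may take it to be $\zero$ because the lemma is invariant under duality. Write $f$ as a multilinear polynomial over $\mathbb{F}_2$. Among its monomials of degree at least two, pick one of least degree. Substitute $x$ for one variable of this monomial, $y$ for its other variables, and $\zero$ for all remaining variables of $f$. We get $xy$ plus an affine function, which is not affine.

So $\clone{\cF}$ contains a binary operation $h$ which is not affine. Up to exchanging $x$ and $y$, it is one of
\[
x\wedge y,\quad x\vee y,\qquad \neg(x\wedge y),\quad \neg(x\vee y),\qquad x\wedge\neg y,\quad x\vee\neg y.
\]
For the first pair we are done. For the second pair $h(h(x,y),h(x,y))$, and for the third pair $h(x,h(x,y))$, is $x\wedge y$ or $x\vee y$.
\qed\end{proof}

\begin{proposition}\label{prop:reduce}
If some operation of $\cF$ is not affine, then $\Clo_\cF$ reduces, by negating some coordinates of the instance, to $\Clo_\cG$ for a finite set $\cG$ of operations of arity at most $k$ with $\wedge\in\clone{\cG}$.
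\end{proposition}
\begin{proof}
Suppose that all operations of $\cF$ are self-dual, and pick $s\in\cS$. The translation $w\mapsto w+s$ negates a fixed set of coordinates, so it commutes with these operations. Moreover $\cS+s$ contains $\zero$. Hence
\[
v\in\Cl_\cF(\cS)\iff v+s\in\Cl_\cF(\cS+s)=\Cl_{\cF\cup\{\zero\}}(\cS+s),
\]
and we can replace $\cF$ by $\cF\cup\{\zero\}$. Thus we may always assume that some operation is not self-dual. By Lemma~\ref{lem:and}, the clone then contains $\wedge$ or $\vee$. In the second case, negate all coordinates and replace each operation by its dual, which turns $\vee$ into $\wedge$.
\qed\end{proof}

\subsection{Affine operations}\label{sec:affine}

\begin{proposition}\label{prop:affine}
If all operations of $\cF$ are affine, then $\Clo_\cF$ can be decided in time $O(mn^2)$.
\end{proposition}
\begin{proof}
If no operation of $\cF$ depends on two variables or more, the closure consists of the vectors $u(s)$ with $s\in\cS$ and $u$ unary in $\clone{\cF}$. There are at most $4m$ of them, and we compare each with $v$.

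Otherwise, take an operation which depends on at least two variables. Call two of these $x$ and $y$, and substitute $z$ for all its other variables. We obtain $g(x,y,z)=x+y+\alpha z+c$ for some $\alpha,c\in\{0,1\}$, and so $g(g(x,y,z),z,z)=x+y+z$ is in $\clone{\cF}$. Fix $s\in\cS$, let $\cT=\cS\cup\{f(s,\dots,s)\mid f\in\cF\}$, and let $V$ be the linear span of $\cT+s$. The closure contains $s$ and is stable under $w\mapsto w+t+s$ for each $t\in\cT$, so it contains $s+V$. Conversely, $s+V$ contains $\cS$ and is closed under $\cF$, because an operation $f=c+\sum_{j\in J}x_j$ satisfies
\[
f(w^1,\dots,w^r)=f(s,\dots,s)+\sum_{j\in J}(w^j+s).
\]
Hence $\Cl_\cF(\cS)=s+V$, and Gaussian elimination decides whether $v+s\in V$.
\qed\end{proof}

\subsection{Conjunctions and constants}\label{sec:conj}

\begin{proposition}\label{prop:conj}
If $\wedge\in\clone{\cF}$ and all operations of $\cF$ are conjunctive, then $\Clo_\cF$ can be decided in time $O(mn)$.
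\end{proposition}
\begin{proof}
Let $\cT$ be $\cS$ together with the vectors produced by the constant operations of $\cF$. The conjunctions of nonempty subsets of $\cT$ lie in the closure, include $\cS$ and form a set closed under $\cF$, so they are the whole closure. A vector $v$ is one of them exactly when $\{t\in\cT\mid t\geq v\}$ is nonempty and has conjunction $v$.
\qed\end{proof}

\subsection{All other operations}\label{sec:other}

In the remaining case, constants would give us the disjunction. They need not be in the clone, but we will find them in a minimal counterexample at the point where we need them.

\begin{lemma}\label{lem:or}
If $f$ is not conjunctive, then $\vee\in\clone{f,\wedge,\zero,\one}$.
\end{lemma}
\begin{proof}
If $f$ is not monotone, take $a\leq b$ with $f(a)=1$ and $f(b)=0$. Fix the variables on which $a$ and $b$ agree to their common value, and substitute $x$ for the others. This gives $\neg x$, and De Morgan's law gives $\vee$.

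If $f$ is monotone, then $f^{-1}(1)$ has two distinct minimal elements $a$ and $b$, since otherwise $f$ would be conjunctive. Again fix the variables on which $a$ and $b$ agree. Substitute $x$ where only $a$ is $1$, and $y$ where only $b$ is $1$. As $f(a\wedge b)=0$ and $f(a)=f(b)=f(a\vee b)=1$, the result is $x\vee y$.
\qed\end{proof}

\begin{theorem}\label{thm:local}
Assume that $\wedge\in\clone{\cF}$ and that some operation of $\cF$ is not conjunctive. Then $v\in\Cl_\cF(\cS)$ if and only if the following two conditions hold:
\begin{enumerate}
\item[(i)] $v_I\in\Cl_\cF(\cS_I)$ for every set $I$ of at most $d$ coordinates;
\item[(ii)] if all operations of $\cF$ are bounded, then $v\leq s$ for some $s\in\cS$.
\end{enumerate}
\end{theorem}
\begin{proof}
\noindent($\Longrightarrow$) Condition (i) follows from~\eqref{eq:proj}. For (ii), the set of vectors lying below an element of $\cS$ contains $\cS$ and is closed under every bounded operation.

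\medskip
\noindent($\Longleftarrow$) Suppose that $v$ satisfies (i) and (ii) but is not in $R=\Cl_\cF(\cS)$, and take such a pair $(\cS,v)$ with $n$ minimal. By (i) we have $n>d$, that is, $n\geq3$ and $n\geq k$. Both conditions survive the deletion of a coordinate $i$. By minimality and~\eqref{eq:proj}, some vector of $R$ therefore agrees with $v$ outside $i$, and it cannot be $v$ itself. Hence, \emph{for every $i$, the vector $v^i$ obtained from $v$ by negating coordinate $i$ belongs to $R$}. We derive $v\in R$, a contradiction, by counting the zeros of $v$.

\smallskip
\emph{At least two zeros.} If $v_i=v_j=0$ with $i\neq j$, then $v=v^i\wedge v^j\in R$.

\smallskip
\emph{Exactly one zero}, at coordinate $i$. Then $R$ contains $v^i=\one$ and $\bigwedge_{j\neq i}v^j=\zero$. It is thus closed under both constants, and by Lemma~\ref{lem:or} under $\vee$. Since $n\geq3$, there are two distinct coordinates $j,l$ other than $i$, and $v=v^j\vee v^l\in R$.

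\smallskip
\emph{No zero.} Here $v=\one$, and every $w\neq\one$ is in $R$, being the conjunction of the $v^i$ with $w_i=0$. As $\one\notin\cS$, condition (ii) shows that some $f\in\cF$ is not bounded. Let $r\leq k\leq n$ be its arity. For each $j\in[r]$, choose $a^j\in\{0,1\}^r$ with $f(a^j)=1$ and $a^j_j=0$. Consider the $n\times r$ matrix whose rows are $a^1,\dots,a^r$, followed by $n-r$ copies of $a^1$. Its column $j$ has a zero in row $j$, so all its columns are in $R$. Applying $f$ to these columns gives $v=\one\in R$.
\qed\end{proof}

\begin{corollary}\label{cor:local}
Under the assumptions of Theorem~\ref{thm:local}, $\Clo_\cF$ can be decided in time $O(mn^d)$.
\end{corollary}
\begin{proof}
There are $O(n^d)$ sets $I$ in condition (i). For each, we compute $\cS_I$ in time $O(m)$ and saturate it in constant time, since its closure has at most $2^d$ elements. Condition (ii) takes time $O(mn)$.
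\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
If all operations of $\cF$ are affine, Prop.~\ref{prop:affine} applies. If not, Prop.~\ref{prop:reduce} lets us assume $\wedge\in\clone{\cF}$, and then either Prop.~\ref{prop:conj} or Corollary~\ref{cor:local} applies. The case we are in depends only on the fixed set $\cF$, and the time is always $O(mn^d)$. The claim on enumeration follows from Prop.~\ref{prop:enum}.
\qed\end{proof}

\begin{remark}
The criterion of Theorem~\ref{thm:local} is tight. Let $n\geq3$, let $\cS$ be the set of vectors with exactly one zero, and let $v=\one$, so that $v_I\in\cS_I$ for every $I\neq[n]$. For the bounded operation $x\wedge(y\vee z)$, only condition (ii) rejects $v$. Now take the operation of arity $k=n+1$ which is true when at most one argument is false. It generates $\wedge$ and is not bounded. It does not generate $v$, because among $n+1$ vectors different from $\one$, two share a zero (this pigeonhole argument is from~\cite{MS15}). Hence condition (i) needs sets of size $k-1$.
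\end{remark}

\section{Further work}
\begin{itemize}
\item Beyond their main theorem, Mary and Strozecki~\cite{MS15,MS19} obtain smaller delays for particular clones, such as $O(n)$ for $\clone{\wedge,\vee}$. We have not tried to match these. Can they also be derived from a single criterion?
\item On three elements, $\Clo_\cF$ can be $\mathsf{NP}$-complete~\cite{MS15}. For which operations on larger domains does a minimal counterexample still have either a bounded size or an easily recognized shape?
\end{itemize}

\begin{thebibliography}{99}

\bibitem{AGS}
Aaronson, S., Grier, D., Schaeffer, L.: The classification of reversible bit operations. arXiv:1504.05155 (2015)

\bibitem{BP}
Baker, K.A., Pixley, A.F.: Polynomial interpolation and the Chinese remainder theorem for algebraic systems. Mathematische Zeitschrift \textbf{143} (1975) 165--174

\bibitem{CKZ}
Creignou, N., Kolaitis, P.G., Zanuttini, B.: Structure identification of Boolean relations and plain bases for co-clones. Journal of Computer and System Sciences \textbf{74} (2008) 1103--1115

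\bibitem{DZ}
David, V., Zhuk, D.: On the lattice of multi-sorted relational clones on a two-element set. arXiv:2505.06033 (2025)

\bibitem{Jerabek}
Je\v{r}\'abek, E.: On the complexity of the clone membership problem. arXiv:1909.12211 (2019)

\bibitem{KS}
Kearnes, K.A., Szendrei, \'A.: Clones of algebras with parallelogram terms. International Journal of Algebra and Computation \textbf{22} (2012)

\bibitem{Marchenkov}
Marchenkov, S.S.: On the existence of finite bases in closed classes of Boolean functions. Algebra i Logika \textbf{23}(1) (1984) 88--99

\bibitem{MS15}
Mary, A., Strozecki, Y.: Efficient enumeration of solutions produced by closure operations. arXiv:1509.05623 (2015); STACS 2016

\bibitem{MS19}
Mary, A., Strozecki, Y.: Efficient enumeration of solutions produced by closure operations. Discrete Mathematics and Theoretical Computer Science \textbf{21}(3) (2019); arXiv:1712.03714

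\bibitem{Post}
Post, E.L.: The Two-Valued Iterative Systems of Mathematical Logic. Annals of Mathematics Studies 5, Princeton University Press (1941)

\bibitem{RT}
Read, R.C., Tarjan, R.E.: Bounds on backtrack algorithms for listing cycles, paths, and spanning trees. Networks \textbf{5} (1975) 237--252

\bibitem{Zhuk}
Zhuk, D.: Key (critical) relations preserved by a weak near-unanimity function. arXiv:1501.04597 (2015)

\end{thebibliography}
\end{document}
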